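\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Mt}{\mathsf{M}_\tau}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\emptyset}{\varnothing}

\title[Profinite completions and intervals]{Profinite completions of median
algebras and their intervals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teheux proved that a Boolean topological median algebra is the profinite
completion of a dense subalgebra exactly when its intervals with endpoints in
that subalgebra are canonical extensions of the intervals of the subalgebra.
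We give a short proof, by showing that both conditions say that every
two-valued homomorphism on the subalgebra extends continuously. The proof also
shows that one endpoint may be fixed, and that the density axiom of canonical
extensions holds automatically. The identification of the Roller
compactification with the profinite completion follows in a few lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Median algebras originate in the ternary operation that Birkhoff and Kiss
studied on distributive lattices \cite{BK}, and each of their intervals is a
bounded distributive lattice. Such a lattice has two classical completions.
Its profinite completion is the limit of its finite quotients. Its canonical
extension, which descends from the work of J\'onsson and Tarski \cite{JT}, is
specified by two order-theoretic axioms, density and compactness
\cite{GJ,DGP}. The two completions are known to agree \cite{BGMM,Harding,DHP}.

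Teheux recently carried this agreement over to median algebras. Let $\alg{A}$
be a dense subalgebra of a Boolean topological median algebra $\alg{B}$. The
main characterization theorem of his paper \cite[Theorem~5.9]{Teheux} says that
$\alg{B}$ is a profinite completion of $\alg{A}$ if and only if, for all
$a,b\in A$, the interval $[a;b]$ of $\alg{B}$ is a canonical extension of the
interval $[a;b]$ of $\alg{A}$. His proof is the only one we know of. For
necessity, it identifies the profinite completion $\hat{\alg{A}}$ with the
natural extension of $\alg{A}$ and works in the dual space. For sufficiency, it
obtains a map $\hat{\alg{A}}\to\alg{B}$ from a universal property and shows
that, on each interval, this map preserves meets of filters and joins of
ideals. Injectivity then comes from density in the source and compactness in
the target.

The aim of this note is to replace both arguments by a reduction to the
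following condition, in which $\alg{2}$ is the two-element median algebra.
\begin{equation}\tag{E}\label{eq:E}
\parbox{0.8\textwidth}{Every homomorphism $\alg{A}\to\alg{2}$ extends to a
continuous homomorphism $\alg{B}\to\alg{2}$.}
\end{equation}
The key observation is that the compactness axiom for the intervals is a
restatement of~\eqref{eq:E}. A homomorphism that separates $a$ from $b$ cuts
$[a;b]$ into a filter and an ideal. Compactness provides a coordinate of
$\alg{B}$ that makes the same cut, and this coordinate is the required
extension.

Section~\ref{sec:prelim} contains the definitions and the two classical facts
that we use, namely the embedding of median algebras into powers of $\alg{2}$
and the prime filter theorem. Section~\ref{sec:two} shows that \eqref{eq:E}
characterizes the profinite completion (Lemma~\ref{lem:E}).
Section~\ref{sec:intervals} proves Teheux's theorem in a slightly stronger form
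(Theorem~\ref{thm:main}). Section~\ref{sec:consequences} recovers his results
on the Roller compactification and on bounded subalgebras, and
Section~\ref{sec:conclusion} compares the two proofs. No result of
\cite{Teheux} is assumed, and neither is any theorem on dualities or on
canonical extensions.

\section{Median algebras and completions}\label{sec:prelim}

Our definitions agree with those of \cite{Teheux}. Algebras are taken to be
nonempty, since the characterization is trivial for the empty algebra.

\subsection{Median algebras}

\begin{definition}
A \emph{median algebra} $\alg{A}=(A,m)$ is a set with a symmetric ternary
operation such that $m(x,x,y)=x$ and
\[
m(m(x,y,z),s,t)=m(x,m(y,s,t),m(z,s,t)).
\]
For $a\in A$, we write $x\leq_a y$ when $m(a,x,y)=x$. The \emph{interval}
$[a;b]_{\alg{A}}$ is the set $\{x\in A\mid x\leq_a b\}$, ordered by $\leq_a$.
\end{definition}

The algebra $\alg{2}$ is $\{0,1\}$ with the majority operation and the discrete
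topology. The map $t\mapsto 1-t$ is an automorphism of $\alg{2}$. We give
$\alg{2}^X$ the product topology and regard its elements as subsets of $X$, so
that
\begin{equation}\label{eq:median}
m(x,y,z)=(x\cap y)\cup(x\cap z)\cup(y\cap z).
\end{equation}
The class $\Mt$ of \emph{Boolean topological median algebras} consists of the
closed subalgebras of such powers, up to isomorphism of topological algebras.

\begin{theorem}[{\cite[Theorem~1.5]{BH}}]\label{thm:rep}
The homomorphisms from a median algebra into $\alg{2}$ separate its points. In
particular, a finite median algebra embeds into $\alg{2}^n$ for some $n\in\N$.
\end{theorem}

Only the finite case is needed for Theorem~\ref{thm:main}.

\subsection{Profinite completions}

Let $\mathcal{S}$ be the set of congruences of finite index on $\alg{A}$, and
let $\pi_\alpha\colon\alg{A}\to\alg{A}/\alpha$ be the quotient maps. The
algebra $\hat{\alg{A}}$ consists of the families $(x_\alpha)$ in the product
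$\prod_{\alpha\in\mathcal{S}}\alg{A}/\alpha$ of discrete algebras such that
$x_\alpha\subseteq x_\beta$ whenever $\alpha\subseteq\beta$. It is the closure
of the image of the homomorphism $\mu=(\pi_\alpha)_{\alpha\in\mathcal{S}}$.
Indeed, it is closed and contains that image, and such a family agrees with
$\mu(c)$ at $\alpha_1,\dots,\alpha_n$ for any
$c\in x_{\alpha_1\cap\dots\cap\alpha_n}$.

\begin{definition}
A topological median algebra $\alg{B}$ containing $\alg{A}$ is a
\emph{profinite completion} of $\alg{A}$ if $\mu$ extends to an isomorphism of
topological algebras $\alg{B}\to\hat{\alg{A}}$.
\end{definition}

\subsection{Canonical extensions}

Filters and ideals of lattices are nonempty.

\begin{definition}[\cite{DGP}]
A \emph{completion} of a lattice $L$ is a complete lattice $K$ that has $L$ as
a subposet. Let $F$ range over the filters of $L$ and $I$ over its ideals. The
completion is
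\begin{enumerate}
\item \emph{dense} if each element of $K$ is a join of elements of the form
$\bigwedge F$ and a meet of elements of the form $\bigvee I$,
\item \emph{compact} if $F\cap I=\emptyset$ implies
$\bigwedge F\not\leq\bigvee I$.
\end{enumerate}
A dense and compact completion is a \emph{canonical extension}.
\end{definition}

\begin{theorem}[Prime filter theorem {\cite[Chapter~10]{DPbook}}]\label{thm:pft}
If a filter $F$ and an ideal $I$ of a distributive lattice $L$ are disjoint,
then some lattice homomorphism $L\to\{0,1\}$ equals $1$ on $F$ and $0$ on $I$.
\end{theorem}

\section{Profinite completion through two-valued homomorphisms}\label{sec:two}

The first step makes no reference to order.

\begin{lemma}\label{lem:E}
Let $\alg{A}$ be a dense subalgebra of $\alg{B}\in\Mt$. Then $\alg{B}$ is a
profinite completion of $\alg{A}$ if and only if \eqref{eq:E} holds.
\end{lemma}

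\begin{proof}
Every homomorphism $h\colon\alg{A}\to\alg{2}$ factors as $h'\circ\pi_\alpha$,
where $\alpha\in\mathcal{S}$ is its kernel. So $x\mapsto h'(x_\alpha)$ is a
continuous homomorphism on $\hat{\alg{A}}$ that extends $h$ along $\mu$. This
proves necessity.

Assume \eqref{eq:E}. For $\alpha\in\mathcal{S}$, view $\alg{A}/\alpha$ as a
subalgebra of some $\alg{2}^n$, and extend the $n$ coordinates of $\pi_\alpha$
to obtain a continuous homomorphism $q_\alpha\colon\alg{B}\to\alg{2}^n$. Its
values lie in $\alg{A}/\alpha$, because $A$ is dense. Thus
$q=(q_\alpha)_{\alpha\in\mathcal{S}}$ is a continuous homomorphism that extends
$\mu$. As $B$ is compact and $A$ is dense, the image of $q$ is the closure of
$\mu(A)$, which is $\hat{\alg{A}}$.

If $u\colon\alg{B}\to\alg{2}$ is a continuous homomorphism, then
$u|_A=h'\circ\pi_\alpha$ as above, and $u=h'\circ q_\alpha$ by density. Such
maps $u$ separate the points of $B$, so $q$ is injective. It is therefore a
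homeomorphism of the compact space $B$ onto $\hat{\alg{A}}$.
\end{proof}

The lemma is a variant of the theorem of Davey, Gouveia, Haviar and Priestley
that identifies natural extensions with profinite completions
\cite[Theorem~3.6]{DGHP}, and the check that $q$ is bijective is the usual one
(compare \cite[Theorem~4.5]{Teheux}). It can also be read off from
\cite[Corollary~4.6 and Proposition~4.8]{Teheux}, which are obtained by
duality.

\section{The characterization by intervals}\label{sec:intervals}

We first observe that topological density already implies order-theoretic
density.

\begin{lemma}\label{lem:closure}
Let $L$ be a sublattice of $(\alg{2}^X,\cap,\cup)$ with a least and a greatest
element. Its closure $\overline{L}$ is a dense completion of $L$, in which
nonempty meets are intersections and nonempty joins are unions.
\end{lemma}

\begin{proof}
By continuity, $\overline{L}$ is a sublattice with the same bounds as $L$. On
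any finite subset of $X$, the intersection of a nonempty family agrees with
that of a nonempty finite subfamily. Hence $\overline{L}$ is closed under
nonempty intersections, and likewise under nonempty unions.

Let $x\in\overline{L}$. For $u\in x$, the set $F_u=\{s\in L\mid u\in s\}$ is a
filter, and for $v\in X\setminus x$, the set $I_v=\{s\in L\mid v\notin s\}$ is
an ideal. Some $s\in L$ agrees with $x$ at $u$ and $v$, and so lies in both.
Therefore $v\notin\bigcap F_u$ and $u\in\bigcup I_v$, whence
\[
x=\bigcup_{u\in x}\Bigl(\bigcap F_u\Bigr)
 =\bigcap_{v\in X\setminus x}\Bigl(\bigcup I_v\Bigr).
\]
If $x=\emptyset$ or $x=X$, then $x$ is the bottom or the top of $\overline{L}$,
that is, the empty join or the empty meet.
\end{proof}

Arguments of this kind are standard in the topological approach to canonical
extensions \cite{DHP,DP}. The second paragraph is the one-coordinate case of
the density computation in \cite[Theorem~5.7]{Teheux}.

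\begin{theorem}\label{thm:main}
Let $\alg{A}$ be a dense subalgebra of $\alg{B}\in\Mt$, and let $a\in A$. The
following conditions are equivalent.
\begin{enumerate}
\item\label{it:prof} The algebra $\alg{B}$ is a profinite completion of
$\alg{A}$.
\item\label{it:can} For every $b\in A$, the interval $[a;b]_{\alg{B}}$ is a
canonical extension of $[a;b]_{\alg{A}}$.
\item\label{it:comp} For every $b\in A$, the interval $[a;b]_{\alg{B}}$ is a
compact completion of $[a;b]_{\alg{A}}$.
\end{enumerate}
\end{theorem}

Condition~\eqref{it:prof} does not involve $a$. Letting $a$ range over $A$ in
\eqref{it:can} therefore gives \cite[Theorem~5.9]{Teheux}.

\begin{proof}
\textit{Coordinates.} Let $X$ be the set of continuous homomorphisms
$u\colon\alg{B}\to\alg{2}$ with $u(a)=0$. These separate the points of $B$,
since $\alg{B}\in\Mt$ and any $u$ may be replaced by $1-u$. As $B$ is compact,
the map $x\mapsto\{u\in X\mid u(x)=1\}$ identifies $\alg{B}$ with a closed
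subalgebra of $\alg{2}^X$. Now $a=\emptyset$, and \eqref{eq:median} gives
\begin{equation}\label{eq:ops}
m(a,x,y)=x\cap y,\qquad\text{and}\qquad
m(b,x,y)=x\cup y\ \text{ if } x,y\subseteq b.
\end{equation}
So $\leq_a$ is inclusion, and for $b\in A$ the interval
$L_b:=[a;b]_{\alg{A}}$ is a sublattice of $\alg{2}^X$ with bounds $a$ and $b$.
The continuous map $x\mapsto x\cap b$ sends $B$ onto the closed set
$[a;b]_{\alg{B}}$ and sends $A$ onto $L_b$. Hence
$[a;b]_{\alg{B}}=\overline{L_b}$.

By Lemma~\ref{lem:closure}, this interval is a dense completion of $L_b$, so
\eqref{it:can} and \eqref{it:comp} are equivalent. By the same lemma,
$\bigwedge F\not\leq\bigvee I$ means that $\bigcap F\setminus\bigcup I$ is
nonempty. Thus \eqref{it:comp} reads as follows.
\begin{equation}\tag{C}\label{eq:C}
\parbox{0.8\textwidth}{If $b\in A$, and a filter $F$ and an ideal $I$ of $L_b$
are disjoint, then some $u\in X$ equals $1$ on $F$ and $0$ on $I$.}
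\end{equation}
By Lemma~\ref{lem:E}, it remains to show that \eqref{eq:C} is equivalent to
\eqref{eq:E}.

\textit{From \eqref{eq:E} to \eqref{eq:C}.} Theorem~\ref{thm:pft} gives a
lattice homomorphism $p\colon L_b\to\{0,1\}$ that equals $1$ on $F$ and $0$ on
$I$. By \eqref{eq:median}, both $p$ and $x\mapsto x\cap b$ preserve the median.
So $x\mapsto p(x\cap b)$ is a homomorphism $\alg{A}\to\alg{2}$. Its continuous
extension $u$ agrees with $p$ on $L_b$, and $u\in X$ because $a\in I$.

\textit{From \eqref{eq:C} to \eqref{eq:E}.} Let $h\colon\alg{A}\to\alg{2}$ be a
homomorphism. Constant maps extend, and $h$ extends if $1-h$ does, so we may
assume that $h(a)=0$ and that $h(b)=1$ for some $b\in A$. By \eqref{eq:ops},
the restriction of $h$ to $L_b$ is then a lattice homomorphism. It partitions
$L_b$ into the filter $L_b\cap h^{-1}(1)$ and the ideal $L_b\cap h^{-1}(0)$, so
\eqref{eq:C} yields $u\in X$ that agrees with $h$ on $L_b$. In particular,
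$u(a)=0$ and $u(b)=1$. For every $x\in A$ we have $m(a,x,b)\in L_b$, and the
identity $m(0,t,1)=t$ gives
\[
u(x)=u\bigl(m(a,x,b)\bigr)=h\bigl(m(a,x,b)\bigr)=h(x).\qedhere
\]
\end{proof}

The map $x\mapsto m(a,x,b)$ is the gate projection onto $[a;b]$. It is well
known to match the halfspaces of the interval with the halfspaces that separate
$a$ from $b$ \cite[\S2.1]{Fioravanti}. Its use to show that
$[a;b]_{\alg{B}}=\overline{L_b}$ is taken from \cite[\S5]{Teheux}.

Unlike density, compactness is not automatic.

\begin{example}
Let $\alg{B}$ be the chain $\N\cup\{\infty\}$ with its median and its order
topology. It lies in $\Mt$, since it is compact and the clopen sets
$\{x\mid x\geq n\}$, for $n\in\N$, separate its points. Let $\alg{A}$ be the
underlying algebra of $\alg{B}$. In $[0;\infty]$, the filter $\{\infty\}$ and
the ideal $\N$ violate compactness. Correspondingly, the characteristic
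function of $\{\infty\}$ is a homomorphism that is not continuous.
\end{example}

\section{The Roller compactification and bounded
subalgebras}\label{sec:consequences}

The results of this section come before the characterization in \cite{Teheux}.
We have not needed them, and they now follow quickly.

\subsection{The Roller compactification}

Let $\alg{A}^+$ be the family of the sets $h^{-1}(1)$, for the homomorphisms
$h\colon\alg{A}\to\alg{2}$. An \emph{ultrafilter} is an up-set of
$(\alg{A}^+,\subseteq)$ that contains exactly one member of each complementary
pair. The ultrafilters form a subspace $(\alg{A}^+)_+$ of
$\alg{2}^{\alg{A}^+}$. When $\alg{A}$ is the vertex algebra of a
$\mathrm{CAT}(0)$ cube complex, this is the \emph{Roller compactification} of
the complex \cite{Roller}. By Theorem~\ref{thm:rep}, the map
$e(c)=\{H\in\alg{A}^+\mid c\in H\}$ embeds $\alg{A}$ into
$\alg{2}^{\alg{A}^+}$. The closure of $e(A)$ is the \emph{natural extension} of
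$\alg{A}$ \cite{DGHP}.

\begin{corollary}[{\cite[Proposition~4.4, Theorem~4.5 and
Corollary~4.6]{Teheux}}]\label{cor:roller}
The natural extension of a median algebra $\alg{A}$ equals $(\alg{A}^+)_+$. It
is isomorphic to $\hat{\alg{A}}$ as a topological algebra, by an isomorphism
that carries $e$ to $\mu$ and is natural in $\alg{A}$.
\end{corollary}

\begin{proof}
The natural extension lies in $\Mt$ and satisfies \eqref{eq:E}, because the
coordinate indexed by $h^{-1}(1)$ extends $h$. Lemma~\ref{lem:E} gives the
isomorphism. On both sides, the map induced by a homomorphism $f$ is a
continuous extension of $f$, so naturality follows from density.

The set of ultrafilters is closed and contains $e(A)$. To see that an
ultrafilter $x$ lies in the closure of $e(A)$, it suffices to find a point $c$
common to any given $H_1,\dots,H_n\in x$, for then $e(c)$ agrees with $x$ at
these sets and at their complements. Two members $H,H'$ of $x$ meet, since
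otherwise $H\subseteq A\setminus H'$ would put $A\setminus H'$ in $x$. For
$n\geq3$, choose by induction $c_i\in\bigcap_{j\neq i}H_j$ for $i=1,2,3$. Each
$H_j$ contains at least two of $c_1,c_2,c_3$, and hence their median.
\end{proof}

The last step is the usual proof of Helly's theorem for median algebras
\cite[Theorem~2.2]{Roller}, a theorem that is put to the same use in
\cite[Proposition~4.8]{Teheux}.

\subsection{Bounded subalgebras}

By Corollary~\ref{cor:roller}, we may regard $\alg{A}$ as a dense subalgebra of
$\hat{\alg{A}}\in\Mt$.

\begin{corollary}[{\cite[Theorem~5.7]{Teheux}}]
Let $a\in A$, and let $P$ be a subset of $(A,\leq_a)$ that is closed under
binary meets and existing binary joins, and has a least and a greatest element.
The closure of $P$ in $\hat{\alg{A}}$, ordered by $\leq_a$, is a canonical
extension of $P$.
\end{corollary}

\begin{proof}
We use the coordinates of the proof of Theorem~\ref{thm:main}, with
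$\alg{B}=\hat{\alg{A}}$. If $b$ is the top of $P$, then $P$ is a sublattice of
$L_b$, and its closure is a dense completion by Lemma~\ref{lem:closure}. Let a
filter $F$ and an ideal $I$ of $P$ be disjoint. No member of $F$ lies below a
member of $I$, so the filter and the ideal that they generate in $L_b$ are
disjoint as well. Then \eqref{eq:C} gives $\bigcap F\not\subseteq\bigcup I$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

In \cite{Teheux}, the characterization rests on the profinite adjunction
(Proposition~4.1), the comparison with the natural extension (Theorem~4.5), the
theorem on bounded subalgebras (Theorem~5.7), and Lemmas~2.10, 4.7 and
5.4--5.6. Here Lemmas~\ref{lem:E} and~\ref{lem:closure} take their place. The
main saving is in the proof of sufficiency, where we never compare two
completions of an interval. No map has to be shown to preserve infinite meets
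or joins, and neither order-theoretic density nor the opposite implication is
used. Compactness is applied once for each homomorphism, to a prime filter and
its complement.

The proof of Lemma~\ref{lem:E} works in any variety whose members embed into
powers of one of its finite algebras, with that algebra in place of $\alg{2}$.
What is particular to median algebras is that every two-valued homomorphism
factors through a polynomial retraction onto a distributive lattice. It would
be interesting to know which other varieties have enough retractions of this
kind for a similar characterization to hold.

\section*{Declaration of generative AI use}

The text and the proofs of this note were produced by a generative AI model.

\end{document}
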